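\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BE}{{\mathbb{E}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BG}{{\mathbb{G}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\nch}{\widehat{\mathrm{ch}}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}
\title[Hecke modifications and $P=C$]{Perverse filtrations, Chern filtrations, and a Hecke operator for $\BP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
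Kononov, Pi, and Shen conjectured that the perverse and Chern filtrations agree on the free part of the cohomology of the moduli of 1-dimensional sheaves of degree $d$ on $\BP^2$, and proved this for $d=3,4$ with the help of a computer. We give a short proof by hand. Modifying a sheaf at one point produces an operator which acts by $k$ on the $k$-th graded piece of both filtrations, and this forces them to be equal. Combined with the support theorem, the same argument applies to every $d$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, and cohomology has rational coefficients.

\subsection{Tautological classes and $P=C$}\label{Sec0.1}
Fix coprime integers $d\geq 3$ and $\chi$. Let $M=M_{d,\chi}$ be the moduli space of stable 1-dimensional sheaves on $\BP^2$ with Euler characteristic $\chi$ and Fitting support of degree $d$. It is a nonsingular projective variety carrying a universal family $\BF$ \cite{LP}. Taking supports defines a morphism
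\[
h: M \to B:=|\CO_{\BP^2}(d)|.
\]
We write $b=\dim B$ and $g=(d-1)(d-2)/2$, so that $\dim M=b+g$.

There are two increasing filtrations on $H^*(M)$. The \emph{perverse filtration} comes from $h$:
\[
P_kH^m(M)=\mathrm{Im}\left\{H^{m-b}\big(B,{}^{\mathbf p}\tau_{\leq k}(Rh_*\BQ_M[b])\big)\to H^m(M)\right\}.
\]
The \emph{Chern filtration} comes from $\BF$. With $H$ the class of a line, the tautological classes of \cite{PS} are
\[
c_k(j)=\int_{\BP^2}H^j\cdot \nch_{k+1}(\BF)\in H^{2(k+j-1)}(M),\qquad \nch(\BF)=\ch(\BF)\,e^{\delta},
\]
where $\delta\in H^2(\BP^2\times M)$ is the unique class for which $c_1(0)=c_1(1)=0$. A monomial $\prod_s c_{k_s}(j_s)$ has \emph{weight} $\sum_s k_s$, and $C_kH^*(M)$ is the span of the monomials of weight at most $k$.

\begin{thm}[$P=C$]\label{main}
For all $k$ and all $m\leq 2d-4$, we have
\[
P_kH^m(M_{d,\chi})=C_kH^m(M_{d,\chi}).
\]
\end{thm}

This was conjectured by Kononov--Pi--Shen \cite[Conjecture 0.3]{KPS}. Their main result \cite[Theorem 0.6]{KPS} is the case $d=3,4$, and the general case was later obtained in \cite{MSY,PSSZ}. The purpose of this paper is to give a simpler proof.

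\subsection{One operator for two filtrations}\label{Sec0.2}
Let $F_\bullet$ be a finite exhaustive filtration of a $\BQ$-vector space with $F_{-1}=0$, and let $N$ be an operator which preserves it and acts on $\Gr^F_k$ as multiplication by $k$. The product $N(N-1)\cdots(N-k)$ annihilates $F_k$ and is invertible on $\Gr^F_l$ for $l>k$. Hence
\begin{equation}\label{kernel}
F_k=\mathrm{Ker}\; N(N-1)\cdots(N-k).
\end{equation}
So it suffices to find a single $N$ with this property for both $P_\bullet$ and $C_\bullet$.

We obtain $N$ from the correspondence which replaces a sheaf by a subsheaf of colength one. Its action on $\Gr^C$ is read off from an exact sequence and the projective bundle formula. Its action on $\Gr^P$ is read off from the Jacobian of a nonsingular curve. The two inclusions are thus proved at the same time. We need no information on the relations among tautological classes, the Betti numbers of $M$, or the multiplicativity of $P_\bullet$.

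Besides the decomposition theorem and classical properties of compactified Jacobians, we use two facts which are already part of the setting of the conjecture in \cite{KPS}:
\begin{enumerate}
\item[(A)] Every fiber of $h$ has dimension $g$; see \cite[Corollary 1.3]{Y1}.
\item[(B)] The classes $c_k(j)$ generate the ring $H^*(M)$, that is, $C_\bullet$ is exhaustive; see \cite{Be} and \cite[Theorem 0.2]{PS}.
\end{enumerate}
For $d=3,4$ nothing else is needed. For $d\geq 5$ we also quote the support theorem, at one place (Lemma \ref{support}).

\subsection{Relations to earlier work}
The proof in \cite{KPS} for $d=4$ starts from Chung--Moon's presentation of the ring $H^*(M_{4,1})$ \cite{CM}, converts its generators into tautological classes, and finds the perverse filtration by computer. That calculation also gives the refined BPS invariants in all cohomological degrees \cite[Theorem 0.7]{KPS}, a byproduct which we do not address. Yuan \cite{Y2} extended $P=C$ on $H^{\leq 4}$ to higher $d$ by inductive calculations on Hilbert schemes. Maulik--Shen--Yin \cite{MSY} proved $C_\bullet\subset P_\bullet$ on $H^{\leq 2d-4}$ using Fourier--Mukai theory, and Pi--Shen--Si--Zhang \cite{PSSZ} deduced the equality by computing the dimensions of $\Gr^P$.

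The stronger statement that $P=C$ holds on all of $H^*(M)$ was checked for $d\leq 5$ in \cite{KLMP}, and is the subject of a recent preprint of Zhao \cite{Z}, which treats all del Pezzo surfaces. Zhao also uses length one quotients and the formula (\ref{segre}) below. There they are combined with a multiplicativity theorem to give $C_\bullet\subset P_\bullet$, while the other inclusion comes from a study of Quot schemes on an elliptic curve.

Our argument is closest to the proof of $P=W$ by Hausel--Mellit--Minets--Schiffmann \cite{HMMS}. The idea that Hecke modifications on integral curves control both filtrations is theirs. Lemmas \ref{push} and \ref{pull} are the leading terms of standard formulas for such modifications \cite{Ne,HMMS}, and $N$ plays the role of the Cartan element in their $\mathfrak{sl}_2$-triple. Related operators appear in the work of Polishchuk \cite{Po} and Rennemo \cite{Re}. What we add is that a suitable operator can be written down directly and evaluated on both graded spaces, so that no algebra of operators and no commutation relation is required.

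\section{Compactified Jacobians, supports, and tautological classes}\label{Sec1}

A subsheaf of a stable sheaf may be unstable, unless the support is integral. In this section we pass to integral curves and set up the two filtrations there.

\subsection{Integral curves}
Let $U\subset B$ be the locus of integral curves. For any integer $e$, let $h: J_e\to U$ be the relative compactified Jacobian, which parameterizes rank one torsion-free sheaves of Euler characteristic $e$ on these curves. The map $h$ is projective with irreducible fibers of dimension $g$ \cite{AIK,AK}. All these sheaves are stable, and $J_e$ is nonsingular because $\mathrm{Ext}^2(\CF,\CF)=\mathrm{Hom}(\CF,\CF(-3))^\vee=0$. The perverse filtration on $H^*(J_e)$ is defined as for $M$. We set
\[
J:=J_\chi\subset M,\qquad J':=J_{\chi-1},
\]
and mark objects attached to $J'$ with a prime.

\begin{lem}\label{restrict}
For $m\leq 2d-4$, the restriction $H^m(M)\to H^m(J)$ is an isomorphism which identifies the perverse filtrations.
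\end{lem}

\begin{proof}
Sums of two curves of degrees $d_1$ and $d_2=d-d_1$ form a locus of codimension $d_1d_2\geq d-1$ in $B$. By (A), the complement of $J$ in the nonsingular variety $M$ has codimension at least $d-1$, which gives the isomorphism. A decomposition of $Rh_*\BQ_M$ into shifted perverse sheaves \cite{BBD} restricts to such a decomposition over $U$. The restriction map is the direct sum of the restriction maps of the summands, so each of these is an isomorphism in degree $m$.
\end{proof}

\subsection{Supports}
For $h:J_e\to U$, the decomposition and relative Hard Lefschetz theorems \cite{BBD} give
\[
Rh_*\BQ[b]\simeq\bigoplus_{i=0}^{2g}\CP_i[-i],\qquad \CP_i\simeq \CP_{2g-i},\qquad \Gr_i^PH^m(J_e)=H^{m-b-i}(U,\CP_i),
\]
where the $\CP_i$ are semisimple perverse sheaves. Let $\CP_i^{\circ}\subset \CP_i$ be the sum of the simple summands with support $U$. It is the intermediate extension of $R^ih_*\BQ[b]$ from the locus of nonsingular curves, over which $h$ is smooth.

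\begin{lem}\label{support}
For $m\leq 2d-4$, we have $\Gr_i^PH^m(J_e)=H^{m-b-i}(U,\CP^\circ_i)$.
\end{lem}

\begin{proof}
Assume first that $m\leq 4$; this covers $d=3,4$. Suppose that $\CG$ is a simple summand of $\CP_i$ whose support has codimension $r\geq 1$, and that $H^{m-b-i}(U,\CG)\neq 0$. The cohomology sheaves of $\CG$ start in degree $r-b$, so $m\geq i+r$.

We bound $r$ by the argument of Goresky--MacPherson (see \cite[Section 7.3]{Ngo}). Let $\Sigma$ be a general curve in the support of $\CG$, and let $J_\Sigma$ be the fiber over it. The copy of $\CG$ in $\CP_{2g-i}$ contributes a nonzero summand to $H^{2g-i+r}(J_\Sigma)$. Since $J_\Sigma$ is irreducible of dimension $g$, the space $H^{\geq 2g}(J_\Sigma)$ is 1-dimensional, and it is accounted for by $\CP_{2g}^\circ=\BQ_U[b]$. Hence $i>r$. Now $4\geq m\geq 2r+1$ forces $r=1$.

So $\CG$ is supported on the discriminant, and the only singularity of $\Sigma$ is one node. The fiber $J_\Sigma$ is the disjoint union of a $\BC^*$-bundle over an abelian variety of dimension $g-1$ (the line bundles) and a copy of this abelian variety (the direct images of line bundles on the normalization). Therefore
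\[
\dim H^*(J_\Sigma)\leq 2\cdot 4^{g-1}+4^{g-1}=3\cdot 4^{g-1}.
\]
On the other hand, the stalk of $\bigoplus_n\CP_n^\circ$ at $\Sigma$ is the space of local monodromy invariants in $\bigwedge^*H^1(\Sigma_t)$, with $\Sigma_t$ a nearby nonsingular curve. By the Picard--Lefschetz formula, in a suitable basis $a_1,\dots,a_{2g}$ the monodromy sends $a_2$ to $a_2+a_1$ and fixes the other vectors. It fixes every exterior monomial except those containing $a_2$ but not $a_1$, so this stalk already has dimension at least $3\cdot 4^{g-1}$. There is no room left for $\CG$, a contradiction.

For $m>4$, which occurs only if $d\geq 5$, we use Ng\^o's support theorem \cite{Ngo} in the form \cite[Theorem 0.4]{MS}: for any $e$, with $M_{d,e}$ the moduli space of semistable sheaves, every simple summand of $Rh_*\mathrm{IC}_{M_{d,e}}$ has support $B$. Restricting to $U$ gives $\CP_i=\CP_i^\circ$.
\end{proof}

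\subsection{Tautological classes in families}
Let $\BE$ be a flat family on $\BP^2\times Y$ of sheaves in $J_e$, with $Y$ quasi-projective. Write
\[
\ch_1(\BE)=dH+\xi,\qquad \ch_2(\BE)=\beta_0H^2+\beta_1H+\beta_2,\qquad \beta_i\in H^{2i}(Y).
\]
As $\ch_1$ is the class of the support, $\xi$ is pulled back from $B$. Since $\ch_0(\BE)=0$, multiplication by $e^\delta$ adds $(dH+\xi)\delta$ to $\ch_2(\BE)$. The unique twist which removes the coefficients of $H^2$ and $H$ is thus
\begin{equation}\label{delta}
\delta=-\frac{\beta_0H+\beta_1}{d}+\frac{\beta_0\,\xi}{d^2}.
\end{equation}
This defines $\nch(\BE)$ and $c_k(j)(\BE)\in H^*(Y)$ as in Section \ref{Sec0.1}, with $c_0(2)=\xi$. These classes commute with base change, and are unchanged if $\BE$ is tensored with a line bundle on $Y$.

The space $J'$ may have no universal family, but it still has tautological classes.

\begin{lem}\label{descent}
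There are classes $c'_k(j)\in H^*(J')$ such that $\phi^*c_k'(j)=c_k(j)(\BE)$ for every family $\BE$ with classifying map $\phi:Y\to J'$.
\end{lem}

\begin{proof}
Let $X$ be the relative Hilbert scheme of $n$ points on the curves of $U$, where $n\gg0$ and $1-g-n+ld=\chi-1$ for some integer $l$. The ideal sheaves twisted by $\CO(l)$ form a family $\BG$, whose classifying map $\rho:X\to J'$ is smooth, projective, and surjective \cite[Section 8]{AK}. Choose $\omega\in H^*(X)$ with $\rho_*\omega=1$, and set $c_k'(j)=\rho_*(\omega\cdot c_k(j)(\BG))$. On $X\times_{J'}Y$ the families $\BG$ and $\BE$ of stable sheaves have the same classifying map, so they differ by a line bundle and have the same tautological classes. The claim follows from base change and the projection formula.
\end{proof}

We write $C_k\subset H^*(J)$ and $C'_k\subset H^*(J')$ for the spans of the monomials of weight at most $k$. They are zero for $k<0$.

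\section{Hecke modifications and \texorpdfstring{$P=C$}{P=C}}\label{Sec2}

\subsection{Overview}
We construct two maps $T,D:H^m(J')\to H^m(J)$ from one correspondence. Propositions \ref{chern} and \ref{perverse} show that $D=kT$ on the $k$-th graded piece of each filtration. The operator of Section \ref{Sec0.2} will be $N=DT^{-1}$.

\subsection{The correspondence}
From now on $\BF$ is the universal family on $\BP^2\times J$, and $\delta$ is its normalizing class. Let
\[
\pi=(x,p):Z=\BP(\BF)\to\BP^2\times J
\]
be the scheme of length one quotients $\CF\twoheadrightarrow\BC_x$, and let $\Gamma:Z\to\BP^2\times Z$ be the graph of $x$. On $\BP^2\times Z$ there is an exact sequence of flat families
\begin{equation}\label{ses}
0\to\BF'\to\BF\to\Gamma_*\CO_Z(1)\to0.
\end{equation}
Here and below we suppress pullbacks along $p$ and $\pi$. The kernel $\BF'$ defines a map $q:Z\to J'$ over $U$.

The sheaves in $J$ are pure of dimension one, so there is a resolution $0\to A\to E\to\BF\to0$ by vector bundles of equal rank. It exhibits $Z\subset\BP(E)$ as the zero scheme of $A\to\CO(1)$. The localized top Chern class \cite[Section 14.1]{Fu} is a cycle class $[Z]$ on $Z$ of dimension $\dim J+1$. We always cap with $[Z]$ before pushing forward; in particular $p_*$ maps $H^{m+2}(Z)$ to $H^m(J)$.

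Consider the following classes in $H^2(Z)$:
\[
\eta=x^*H,\qquad u=c_1(\CO_Z(1))+\delta,\qquad v=\tfrac d2\,\eta-u.
\]
We define
\[
T(\alpha)=\tfrac1d\,p_*(\eta\cdot q^*\alpha),\qquad D(\alpha)=p_*(v\cdot q^*\alpha).
\]

\subsection{The Chern filtration}
Give $\eta$ weight $0$ and $u$ weight $1$. That is, filter a subring of $H^*(Z)$ multiplicatively by
\[
W_k=\sum_{j,n\geq0}\eta^ju^n\,C_{k-n}.
\]

\begin{lem}\label{push}
We have $p_*(\eta^ju^n)\equiv n!\,c_n(j)$ modulo $C_{n-1}$, and hence $p_*W_k\subset C_k$. Moreover,
\begin{equation}\label{low}
p_*\eta=d,\qquad p_*v=0,\qquad p_*(\eta v)=-\tfrac d2\,\xi.
\end{equation}
\end{lem}

\begin{proof}
Let $a_i$ and $e_i$ be the Chern roots of $A$ and $E$, each increased by $\delta$. The class $[Z]$ maps to $\prod_i(u-a_i)$ on $\BP(E)$. By the projective bundle formula, $\pi_*(u^n)$ is the coefficient of $t^{-n-1}$ in
\begin{equation}\label{segre}
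\prod_i\frac{t-a_i}{t-e_i}=\exp\Big(\sum_{k\geq0}k!\,\nch_{k+1}(\BF)\,t^{-k-1}\Big).
\end{equation}
This coefficient is $n!\,\nch_{n+1}(\BF)$ plus a combination of products of $s\geq2$ factors, and such a product has weight $n+1-s\leq n-1$. Multiplying by $H^j$ and integrating over $\BP^2$ gives the first claim.

For $n=0,1$ we find $\pi_*1=dH+\xi$ and $\pi_*u=c_1(2)+\frac12(dH+\xi)^2$. Thus $p_*\eta=d$, $p_*\eta^2=\xi$, $p_*u=d^2/2$, and $p_*(\eta u)=d\xi$, which give (\ref{low}).
\end{proof}

The error terms in the next lemma lie in
\[
R_k:=C_{k-1}+\eta\,C_{k-1}+W_{k-2}\ \subset W_{k-1}.
\]
By Lemma \ref{push} they satisfy
\begin{equation}\label{error}
p_*(v\,R_k)\subset C_{k-1}.
\end{equation}

\begin{lem}\label{pull}
We have $q^*c_0'(j)=c_0(j)$, and for $k\geq1$,
\[
q^*c_k'(j)\equiv c_k(j)-\frac{\eta^ju^{k-1}}{(k-1)!}\pmod{R_k}.
\]
\end{lem}

\begin{proof}
The sheaf $\Gamma_*\CO_Z$ is the pullback of the structure sheaf of the diagonal of $\BP^2$. Its Chern character is $\Delta\cdot\tau$, where $\Delta=H^2+H\eta+\eta^2$ and $\tau=x^*\mathrm{td}(\BP^2)^{-1}$ is a polynomial in $\eta$ with constant term $1$. Since $H\Delta=\eta\Delta$, the sequence (\ref{ses}) gives
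\[
\ch(\BF')\,e^\delta=\nch(\BF)-\Delta\,\tau\,e^u.
\]
The degree 2 part of this class is $c_1(2)-H^2-H\eta-\eta^2$. Normalizing as in (\ref{delta}), we get
\[
\nch(\BF')=\big(\nch(\BF)-\Delta\,\tau\,e^u\big)\,e^\epsilon,\qquad \epsilon=\frac{H+\eta}{d}-\frac{\xi}{d^2}.
\]
In particular $\nch_1(\BF')=\nch_1(\BF)$. The classes $\Delta,\tau,\epsilon$ are polynomials in $H$ with coefficients in $W_0$, so for $k\geq 1$,
\[
\nch_{k+1}(\BF')\equiv\nch_{k+1}(\BF)+\epsilon\,\nch_k(\BF)-\Delta\,\frac{u^{k-1}}{(k-1)!}\pmod{H^*(\BP^2)\otimes W_{k-2}}.
\]
Multiply by $H^j$ and integrate over $\BP^2$. The left side becomes $q^*c'_k(j)$ by Lemma \ref{descent}. The term $\epsilon\,\nch_k(\BF)$ lands in $C_{k-1}+\eta\,C_{k-1}$, and $\int_{\BP^2}H^j\Delta=\eta^j$.
\end{proof}

\begin{prop}\label{chern}
For all $k$, we have $T(C_k')=C_k$ and $(D-kT)(C'_k)\subset C_{k-1}$.
\end{prop}

\begin{proof}
Let $\mu=\prod_sc_{k_s}(j_s)$ be a monomial of weight $k$, and let $\mu'$ be the same monomial on $J'$. Write $\mu_s$ for $\mu$ with the $s$-th factor omitted. By Lemma \ref{pull}, the $s$-th factor of $q^*\mu'$ is $c_{k_s}(j_s)$ plus a correction in $W_{k_s-1}$. In the product, the terms with two or more corrections lie in $W_{k-2}$. Hence
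\[
q^*\mu'\equiv\mu-\sum_{s:\,k_s\geq1}\mu_s\,\frac{\eta^{j_s}u^{k_s-1}}{(k_s-1)!}\pmod{R_k}.
\]
In particular $q^*\mu'\equiv\mu$ modulo $W_{k-1}$, so $T\mu'\equiv\mu$ modulo $C_{k-1}$ by Lemma \ref{push}. Next, multiply the congruence by $v=\frac d2\eta-u$ and push forward. The term $\mu$ contributes nothing since $p_*v=0$. Using Lemma \ref{push} and (\ref{error}), we obtain
\[
D\mu'\equiv\sum_{s:\,k_s\geq1}\mu_s\,\frac{p_*(\eta^{j_s}u^{k_s})}{(k_s-1)!}\equiv\sum_sk_s\,\mu=k\mu\pmod{C_{k-1}}.
\]
Both claims follow by induction on $k$.
\end{proof}

\subsection{The perverse filtration}

\begin{prop}\label{perverse}
Let $m\leq2d-4$. The maps $T,D:H^m(J')\to H^m(J)$ preserve the perverse filtrations. On $\Gr_k^P$, the map $T$ is an isomorphism and $D=kT$.
\end{prop}

\begin{proof}
Since $J$ is nonsingular and $p$ is proper, the Borel--Moore class of $[Z]$ is a morphism $Rp_*\BQ_Z[2]\to\BQ_J$. Therefore $T$ and $D$ are induced by morphisms of complexes on $U$,
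\[
Rh'_*\BQ_{J'}\xrightarrow{\;q^*\;}R(hp)_*\BQ_Z\xrightarrow{\;\eta/d\ \text{ or }\ v\;}R(hp)_*\BQ_Z[2]\xrightarrow{\;p_*\;}Rh_*\BQ_J.
\]
So they preserve $P_\bullet$. By Lemma \ref{support}, they act on $\Gr^P_kH^m$ through the induced morphisms $(\CP'_k)^\circ\to\CP^\circ_k$. A morphism between intermediate extensions is determined by the underlying morphism of local systems, and is invertible if the latter is. It is thus enough to show that $T$ is invertible and $D=kT$ as maps $H^k(J'_\Sigma)\to H^k(J_\Sigma)$, for each nonsingular curve $\Sigma$.

Over the nonsingular curves $p$ is smooth of relative dimension one, $[Z]$ is the fundamental class, and $p_*$ is integration along the fibers. Over $\Sigma$ the correspondence is
\[
Z_\Sigma=\Sigma\times J_\Sigma,\qquad p(x,L)=L,\qquad q(x,L)=L(-x),
\]
and $\CO_Z(1)$ is a Poincar\'e bundle. Identify $H^*(J'_\Sigma)$ with $H^*(J_\Sigma)=\bigwedge^*H^1(J_\Sigma)$ by a translation. Let $\iota:H^1(J_\Sigma)\xrightarrow{\sim}H^1(\Sigma)$ be the pullback along an Abel--Jacobi map $y\mapsto L_0(y)$. Then
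\begin{equation}\label{wedge}
q^*(a_1\cdots a_k)=(a_1-\iota a_1)\cdots(a_k-\iota a_k),\qquad a_s\in H^1(J_\Sigma).
\end{equation}
As $\eta/d$ is the class of a point of $\Sigma$, we see that $T$ is the identity.

By (\ref{low}) and $\xi|_{J_\Sigma}=0$, the K\"unneth components of $v|_{Z_\Sigma}$ in $H^2(\Sigma)$ and in $H^2(J_\Sigma)$ vanish. Hence $v|_{Z_\Sigma}=-\gamma$, where $\gamma\in H^1(\Sigma)\otimes H^1(J_\Sigma)$ is the mixed component of the first Chern class of the Poincar\'e bundle. The Abel--Jacobi map pulls $\gamma$ back to the mixed component of the diagonal of $\Sigma\times\Sigma$, which acts as the identity on $H^1(\Sigma)$. Therefore
\[
\int_\Sigma\gamma\cdot\iota a=a,\qquad a\in H^1(J_\Sigma).
\]
Now multiply (\ref{wedge}) by $-\gamma$ and integrate over $\Sigma$. Only the $k$ terms with exactly one factor $\iota a_s$ survive, and each gives $a_1\cdots a_k$. So $D=k$ on $H^k(J_\Sigma)$.
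\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $m\leq2d-4$. By Lemma \ref{restrict} we may replace $H^m(M)$ by $H^m(J)$, on which $C_\bullet$ is exhaustive by (B). Proposition \ref{perverse} shows that $T:H^m(J')\to H^m(J)$ is invertible, and that $N:=DT^{-1}$ satisfies
\[
(N-k)\,P_kH^m(J)\subset P_{k-1}H^m(J).
\]
By Proposition \ref{chern}, any $\alpha\in C_kH^m(J)$ equals $T\alpha'$ for some $\alpha'\in C'_kH^m(J')$, and $(N-k)\alpha=(D-kT)\alpha'$ lies in $C_{k-1}$. So also
\[
(N-k)\,C_kH^m(J)\subset C_{k-1}H^m(J).
\]
Applying (\ref{kernel}) to both filtrations, we conclude that
\[
P_kH^m(J)=\mathrm{Ker}\;N(N-1)\cdots(N-k)=C_kH^m(J).
\]
This proves the theorem. \qed

\begin{rmk}
For $d=4$, the space $H^4(M)$ is spanned by
\[
c_0(2)^2,\quad c_1(2),\quad c_0(2)c_2(0),\quad c_2(1),\quad c_3(0),\quad c_2(0)^2.
\]
The operator $N$ is triangular on these classes, with diagonal entries $0,1,2,2,3,4$. These are the perversities found in \cite[Section 2.4]{KPS}.
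\end{rmk}

\end{document}
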